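# A short proof of the C\*-completion theorems behind the DFR-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forger and Paulino attach a C\*-algebra to each Poisson vector bundle by means of two theorems: uniqueness of the C\*-norm on two Weyl–Moyal algebras, and a Bundle Completion Theorem. We prove the first, including spectral invariance, from one explicit integration by parts. The second is false as printed. We give a counterexample, determine exactly when its conclusion holds, and prove this directly. The corrected theorem gives the DFR construction.

## 1. Statements and previous work

Theorem numbers for [FP] refer to the arXiv version of December 2014.

### The fibres

Let $n\ge1$. Let $\mathcal S$ be the Schwartz space of $\mathbb R^n$, and let $\mathcal B$ be the Fréchet space of smooth functions for which all the norms
$$|f|_m=\max_{|\alpha|\le m}\sup|\partial^\alpha f|$$
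are finite. Fix a real skew-symmetric matrix $J$ of any rank; in [FP], $J=\frac12\sigma^\sharp$. The Weyl–Moyal product is the oscillatory integral
$$(f\star g)(x)=(2\pi)^{-n}\iint f(x+J\eta)\,g(x+v)\,e^{-i\eta\cdot v}\,dv\,d\eta. \tag{1}$$

We use only its formal properties [R1, Chs. 1–3]. With complex conjugation, $(\mathcal B,\star)$ is a unital $*$-algebra, $\mathcal S$ is a $*$-ideal, and the $\partial_j$ are derivations. For $g\in\mathcal S$, written as $g(x)=\int\hat g(\eta)e^{i\eta\cdot x}d\eta$, formula (1) becomes the ordinary integral
$$(L_fg)(x):=(f\star g)(x)=\int f(x+J\eta)\,\hat g(\eta)\,e^{i\eta\cdot x}\,d\eta. \tag{2}$$

**Theorem A** ([FP, Theorems 2 and 4]). *For $f\in\mathcal B$, the operator $L_f$ is bounded on $L^2(\mathbb R^n)$, and $\|f\|:=\|L_f\|$ is a C\*-norm. Let $\mathcal E\subset\mathcal H$ be the completions of $\mathcal S\subset\mathcal B$. Then:*

1. *$\mathcal S$ and $\mathcal B$ are spectrally invariant in $\mathcal E$ and $\mathcal H$, respectively.*
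2. *Every C\*-seminorm on $\mathcal S$ or $\mathcal B$ is at most $\|\cdot\|$. Thus $\mathcal E$ and $\mathcal H$ are the universal enveloping C\*-algebras.*
3. *Each of $\mathcal S$ and $\mathcal B$ has exactly one C\*-norm.*

Spectra in $\mathcal S$ and $\mathcal E$ are taken in the unitizations.

### The bundles

Let $X$ be a locally compact Hausdorff space. We abbreviate "upper semicontinuous" to *usc*. Following [FP], a *usc bundle of locally convex $*$-algebras* is a continuous open surjection $\rho:\mathcal A\to X$ whose fibres $\mathcal A_x$ are $*$-algebras, with all operations continuous. It carries a directed family $\Sigma$ of usc fibrewise seminorms satisfying the *zero axiom*: if $\rho a_i\to x$ and $\nu(a_i)\to0$ for all $\nu\in\Sigma$, then $a_i\to0_x$.

It is a *usc C\*-bundle* if $\Sigma$ is a single norm making each fibre a C\*-algebra. Such a bundle is *continuous* if that norm is continuous.

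Suppose that each $\mathcal A_x$ has a C\*-norm $\|\cdot\|$, and that these norms are *locally bounded*: over a neighbourhood of each point, $\|\cdot\|\le c\,\nu$ for some $c>0$ and $\nu\in\Sigma$. Let $\overline{\mathcal A}$ be the disjoint union of the completed fibres. Let $\Gamma$ be the algebra of compactly supported continuous sections of $\mathcal A$, with the finite norm $\sup_x\|s(x)\|$. Its completion $\overline\Gamma$ consists of the sections of $\overline{\mathcal A}$ that are uniform limits of elements of $\Gamma$.

The Bundle Completion Theorem [FP, Theorem 9] asserts the following, together with uniqueness of the topology:

> **(P)** $\overline{\mathcal A}$ has a topology making it a usc C\*-bundle whose algebra $\Gamma_0(\overline{\mathcal A})$ of continuous sections vanishing at infinity is $\overline\Gamma$.

This assertion fails even for a trivial bundle over $[0,1]$ (§3.1), so it cannot be proved as printed. Its sharp form is as follows. Call $\mathcal A$ *full* if every point of $\mathcal A$ lies on a section in $\Gamma$. This holds whenever $\mathcal A$ is locally trivial as a vector bundle.

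**Theorem B.**

1. *(P) holds if and only if both of these conditions hold:*
   - **(U)** *the function $x\mapsto\|s(x)\|$ is usc for every $s\in\Gamma$;*
   - **(D)** *the set $\{s(x):s\in\Gamma\}$ is dense in $\overline{\mathcal A}_x$ for every $x$.*

   *The topology is then unique. If the functions in (U) are continuous, so is the bundle.*
2. *If $\mathcal A$ is full, then*
$$\|s(x)\|^+=\inf_{O\ni x\text{ open}}\ \sup_{y\in O}\|s(y)\|\qquad(s\in\Gamma)$$
*defines locally bounded C\*-norms on the fibres. They give the same sup norm on $\Gamma$, and they always satisfy (P).*
3. *If $\mathcal A$ is full and $\|\cdot\|$ is the largest C\*-norm on each fibre, then $\|\cdot\|^+=\|\cdot\|$. Hence (P) holds as printed.*

Condition (D) is taken for granted in [FP]. The missing hypothesis there is (U).

### Previous proofs

The proof of Theorem A in [FP] uses three substantial results:

- the Calderón–Vaillancourt theorem;
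- the Melo–Merklen characterization of the operators $L_f$ [MM], which rests on Cordes' characterization of Heisenberg-smooth operators [C2];
- the isomorphism $\mathcal E\cong C_0(\mathbb R^k)\otimes\mathcal K$ and the classification of its ideals.

Their bundle argument goes through $C_0(X)$-algebras, the sectional representation theorem and Fell's theorem.

The simplest later proof of Theorem A that I know is by Cabral, Forger and Melo [CFM], who also allow C\*-algebra coefficients. They prove a Calderón–Vaillancourt inequality and obtain a converse from a Cordes-type symbol map. They then get a smooth functional calculus from the theory of differential norms. Newer proofs of the pseudodifferential ingredients appear in [CM], in [CHP] using Gabor frames, and in [FvL] using quantum harmonic analysis.

### What is new

Our proof of Theorem A keeps the outline of [CFM], namely norm estimates followed by functional calculus, but needs none of the results just listed. A single identity (Lemma 1) gives both the Calderón–Vaillancourt inequality for $L_f$ and its converse, for all $J$ at once. A count of Leibniz terms (Lemma 3) then gives both spectral invariance and uniqueness. Beyond the formal properties of $\star$, the inputs are Fourier inversion, Stone's theorem and elementary C\*-algebra theory.

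The counterexample and Theorem B correct [FP, Theorem 9]. The proof uses no representation theorem.

Several ideas are borrowed:

- The two auxiliary functions in Lemma 1, and the use of fundamental solutions for such estimates, go back to Cordes [C1, C2].
- Tensoring a projective representation with its opposite is a standard device; see [GJP].
- Functional calculus from polynomial growth goes back at least to Dixmier [D]; see also [BC].
- The topology in §3.2 is Fell's; see [W, Appendix C].
- The principle that maximal norms vary upper semicontinuously, and regular ones lower semicontinuously, appears in [R2].

## 2. Proof of Theorem A

Inner products are linear in the first variable. Define unitaries on $L^2(\mathbb R^n)$ by
$$(U^J_\xi g)(x)=e^{i\xi\cdot x}g(x-J\xi).$$
They depend strongly continuously on $\xi$. Direct substitution, and Fourier inversion in (2), give
$$U^J_\xi U^J_\eta=e^{i\xi\cdot J\eta}\,U^J_{\xi+\eta},\qquad L_f=\int\hat f(\xi)\,U^J_\xi\,d\xi\quad(f\in\mathcal S). \tag{3}$$
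Let $\gamma(x)=e^{-x_1-\dots-x_n}$ on $[0,\infty)^n$, and $\gamma=0$ elsewhere.

**Lemma 1.** *There are $g^J_\alpha\in L^2(\mathbb R^n)$, depending polynomially on $J$, such that*
$$\sum_{|\alpha|\le2n}(i\xi)^\alpha\,\langle U^J_\xi g^J_\alpha,\gamma\rangle=1\qquad\text{for all }\xi\in\mathbb R^n. \tag{4}$$

*Proof.* Applying $\int_0^\infty e^{-t}(F-F')\,dt=F(0)$ in each variable gives
$$F(0)=\Big\langle\prod_j(1-\partial_j)F,\ \gamma\Big\rangle\qquad(F\in\mathcal B).$$
Put $q(x)=\prod_j(1+ix_j)$. The function $1/q$ and all its derivatives are bounded and square-integrable. Take $F=U^J_\xi(1/q)$. Since $F(0)=1/q(-J\xi)$ and $\partial_jU^J_\xi=U^J_\xi(\partial_j+i\xi_j)$, we obtain
$$1=\langle U^J_\xi G_\xi,\gamma\rangle,\qquad G_\xi=q(-J\xi)\prod_j(1-i\xi_j-\partial_j)\,\frac1q .$$
Here $G_\xi$ is an $L^2$-valued polynomial in $(\xi,J)$, of degree at most $2n$ in $\xi$. Write it as $\sum_\alpha(i\xi)^\alpha g^J_\alpha$. ∎

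Put $C=\|\gamma\|_2\sum_\alpha\big(\|g^J_\alpha\|_2+\|g^{-J}_\alpha\|_2\big)$. This is a continuous function of $J$.

**Lemma 2.** *The map $f\mapsto L_f$ is a faithful $*$-representation of $\mathcal B$ by bounded operators, and*
$$\|f\|\le C\,|f|_{2n},\qquad |f|_0\le C\max_{|\alpha|\le2n}\|\partial^\alpha f\|. \tag{5}$$

*Proof.* First let $f\in\mathcal S$. Integrating (4) against $\hat f$ gives
$$f(0)=\sum_\alpha\langle L_{\partial^\alpha f}\,g^J_\alpha,\gamma\rangle. \tag{6}$$

In $W_\xi=U^J_\xi\otimes U^{-J}_\xi$ the phases in (3) cancel, so $W$ is a unitary representation of $\mathbb R^n$. By Stone's theorem, $W_\xi=e^{i\xi\cdot T}$ for a strongly commuting self-adjoint tuple $T$. For $h\in\mathcal S$, the operator $\int\hat h(\xi)W_\xi\,d\xi=h(T)$ therefore has norm at most $|h|_0$.

Now take (4) with $-J$ in place of $J$, and integrate it against $\hat f(\xi)\langle U^J_\xi u,v\rangle$, where $u,v\in L^2$:
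$$\langle L_fu,v\rangle=\sum_\alpha\big\langle(\partial^\alpha f)(T)\,(u\otimes g^{-J}_\alpha),\ v\otimes\gamma\big\rangle .$$
Hence $\|L_f\|\le C|f|_{2n}$. Also $L_f^*=L_{\bar f}$, by (3).

For general $f\in\mathcal B$, put $f_k(x)=\chi(x/k)f(x)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi(0)=1$. Then $\limsup_k|f_k|_m\le|f|_m$ for all $m$, and $\partial^\alpha f_k\to\partial^\alpha f$ pointwise. By (2) and dominated convergence,
$$\langle L_{\partial^\alpha f_k}u,v\rangle\to\langle L_{\partial^\alpha f}u,v\rangle\qquad(u,v\in\mathcal S).$$
For each $\alpha$, the operators on the left are uniformly bounded by the estimate just proved. So $L_{\partial^\alpha f}$ is bounded and is their weak operator limit. That estimate, the identity $L_f^*=L_{\bar f}$ and formula (6) all pass to the limit.

By (1), translating $f$ conjugates $L_f$ by a unitary translation. Applying (6) to all translates of $f$ gives the second inequality in (5).

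Multiplicativity of $L$ is associativity of $\star$. Finally, $L_{\partial_jf}=\partial_jL_f-L_f\partial_j$ on $\mathcal S$. Thus $L_f=0$ forces every $L_{\partial^\alpha f}$ to vanish, and then $f=0$ by (5). ∎

For the rest of this section, products and powers of elements of $\mathcal B$ are taken with respect to $\star$.

**Lemma 3.** *Let $u\in\mathcal B$ with $\|u\|\le1$, and let $c_k=O(k^{-N})$ for every $N$. Then the element $\sum_{k\ge0}c_ku^k$ of $\mathcal H$ lies in $\mathcal B$.*

*Proof.* By the Leibniz rule, $\partial^\alpha(u^k)$ is a sum of $k^{|\alpha|}$ products of $k$ factors. In each product, at most $|\alpha|$ factors are differentiated, each to order at most $|\alpha|$. The other factors have norm at most $1$. Hence $\|\partial^\alpha(u^k)\|=O(k^{|\alpha|})$.

The second inequality in (5) gives $|u^k|_m=O(k^{m+2n})$, so the series converges in $\mathcal B$. By the first inequality, it has the same sum in $\mathcal H$. ∎

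**Proof of Theorem A.**

*Spectral invariance.* If $a\in\mathcal B$ and $\|a\|<r<1$, then Lemma 3 gives
$$(1-a)^{-1}=\sum_k r^k(a/r)^k\in\mathcal B.$$
If $f\in\mathcal B$ is invertible in $\mathcal H$, choose $g\in\mathcal B$ with $\|1-fg\|<1$. Then $f^{-1}=g(fg)^{-1}\in\mathcal B$.

Next let $f\in\mathcal S$, with $\lambda-f$ invertible in the unitization of $\mathcal E$. Then $\lambda\neq0$, and $\lambda-f$ has an inverse $h$ in $\mathcal H$, hence in $\mathcal B$. Since $\mathcal S$ is an ideal, $h=\lambda^{-1}(1+fh)\in\mathbb C1+\mathcal S$.

*Maximality.* Let $A$ be $\mathcal S$ or $\mathcal B$, and let $p$ be a C\*-seminorm on $A$. Let $\pi$ be the canonical map from $A$ to the completion of $A/\ker p$. Homomorphisms do not increase the spectral radius, so spectral invariance gives
$$p(f)^2=r\big(\pi(f^*f)\big)\le r_A(f^*f)=\|f\|^2 .$$
In particular, $\pi$ extends to the closure of $A$ in $\mathcal H$.

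*Uniqueness.* Suppose that $p(f)<\|f\|=1$ for some $f\in A$, and put $a=f^*f$. The spectrum of $a$ contains $1$, while that of $\pi(a)$ lies in $[0,p(a)]\subset[0,1)$. Choose a smooth $2\pi$-periodic function $\varphi(t)=\sum_{k\in\mathbb Z}c_ke^{ikt}$ that vanishes on $[0,p(a)]$ and has $\varphi(1)=1$.

Lemma 3 shows that the unitaries $e^{\pm ia}$ lie in $\mathcal B$. Applied to these unitaries, it shows that $\varphi(a)\in\mathcal B$. Hence $b=a\varphi(a)$ lies in $A$. The continuous functional calculus for $t\mapsto t\varphi(t)$ gives $b\ne0$ and $\pi(b)=0$. So $p$ is not a norm. ∎

## 3. Bundle completion

### 3.1 A counterexample to the printed statement

Let $\mathcal D$ be the disc algebra, with the sup norm and the involution $f^*(z)=\overline{f(\bar z)}$. Let $\mathcal A=[0,1]\times\mathcal D$. On the fibre over $x$, put $\|f\|=\max_{K_x}|f|$, where
$$K_x=[-1,1]\quad(x>0),\qquad K_0=[-\tfrac12,-\tfrac14]\cup[\tfrac14,\tfrac12].$$
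Restriction $\mathcal D\to C(K_x)$ is a $*$-homomorphism, and it is injective by the identity theorem. So these are C\*-norms, all bounded by the norm of $\mathcal D$. The hypotheses of [FP, Theorem 9] hold.

The constant section $f(z)=z$ has norm $\frac12$ at $x=0$ and norm $1$ elsewhere. Its norm is not usc, so it cannot be a continuous section of a usc C\*-bundle. Thus (P) fails.

The error in [FP] is the identification of the fibres of the $C_0(X)$-algebra $\overline\Gamma$ with the completed fibres of $\mathcal A$. Here Stone–Weierstrass gives $\overline\Gamma=C([0,1]\times[-1,1])$. Its fibre at $0$ is $C[-1,1]$, which is not even isomorphic to $\overline{\mathcal A}_0=C(K_0)$.

### 3.2 Proof of Theorem B(1)

Assume (U) and (D). For $s\in\Gamma$ and $a\in\overline{\mathcal A}$, put $d_s(a)=\|a-s(\rho a)\|$. Give $\overline{\mathcal A}$ the coarsest topology in which $\rho$ is continuous and every $d_s$ is usc. We claim:

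> $(*)$ A net $a_i$ converges to $a$ if and only if $\rho a_i\to\rho a$ and, for each $\varepsilon>0$, some $s\in\Gamma$ satisfies $d_s(a)<\varepsilon$ and, eventually, $d_s(a_i)<\varepsilon$.

"Only if" follows from (D). For the converse, let $t\in\Gamma$. The triangle inequality and (U) for $s-t$ give
$$\limsup d_t(a_i)\le\varepsilon+\|(s-t)(\rho a)\|\le2\varepsilon+d_t(a).$$
Letting $\varepsilon\to0$ proves the claim.

*Bundle axioms.* The norm is $d_0$, so it is usc. In particular, it is eventually bounded along each convergent net. The zero axiom is $(*)$ with $s=0$. Continuity of the operations follows from $(*)$ and the estimates
$$
\begin{aligned}
d_{s+t}(a+b)&\le d_s(a)+d_t(b),\\
d_{\lambda s}(\mu a)&\le|\mu-\lambda|\,\|a\|+|\lambda|\,d_s(a),\\
d_{st}(ab)&\le d_s(a)\|b\|+\big(\|a\|+d_s(a)\big)d_t(b),\\
d_{s^*}(a^*)&=d_s(a).
\end{aligned}
$$

Every $\phi\in\overline\Gamma$ vanishes at infinity, and it is continuous by $(*)$. Evaluation $\overline\Gamma\to\overline{\mathcal A}_x$ is a homomorphism of C\*-algebras with dense range, so it is onto. Hence a continuous section passes through every point. This makes $\rho$ open: if $\phi(x)$ lies in an open set $O$, then $x\in\phi^{-1}(O)\subset\rho(O)$.

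*Sections.* Let $\phi\in\Gamma_0(\overline{\mathcal A})$ and $\varepsilon>0$. Choose a compact set $K$ outside which $\|\phi\|<\varepsilon$. By (D), the open sets $\{x:d_s(\phi(x))<\varepsilon\}$ cover $X$. Choose finitely many that cover $K$, corresponding to sections $s_j$. Take subordinate functions $\chi_j\in C_c(X)$ with $\chi_j\ge0$, $\sum\chi_j\le1$, and $\sum\chi_j=1$ on $K$. Then $\sum\chi_js_j\in\Gamma$, and pointwise
$$\Big\|\phi-\sum\chi_js_j\Big\|\le\sum\chi_j\|\phi-s_j\|+\Big(1-\sum\chi_j\Big)\|\phi\|\le\varepsilon .$$
Thus $\Gamma_0(\overline{\mathcal A})=\overline\Gamma$, which proves (P).

*Uniqueness and continuity.* Take any topology satisfying (P), and let $\phi\in\overline\Gamma$. Continuity of addition and subtraction, upper semicontinuity of the norm, and the zero axiom give
$$a_i\to\phi(x)\iff\rho a_i\to x\ \text{ and }\ \|a_i-\phi(\rho a_i)\|\to0. \tag{7}$$
Every point has the form $\phi(x)$, so (7) determines the topology. If the functions in (U) are continuous, then so is $\|\phi(\cdot)\|$, as a uniform limit of them. In that case (7) shows that the norm is continuous.

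*Necessity.* Assume (P). Each $s\in\Gamma$ is then continuous into $\overline{\mathcal A}$, which gives (U). For (D), we use a published theorem that is needed nowhere else in this paper: every point of a usc Banach bundle over a locally compact Hausdorff space lies on a continuous section (Douady–dal Soglio-Hérault and Hofmann; see [L]). After a cutoff, such a section lies in $\Gamma_0(\overline{\mathcal A})=\overline\Gamma$. This gives (D). ∎

### 3.3 Proof of Theorem B(2) and B(3)

For $s\in\Gamma$, put $N_x(s)=\inf_{O\ni x}\sup_{y\in O}\|s(y)\|$. As a decreasing limit of C\*-seminorms, $N_x$ is a C\*-seminorm on $\Gamma$. On an open set over which $\|\cdot\|\le c\,\nu$, upper semicontinuity of $\nu\circ s$ gives
$$\|s(x)\|\le N_x(s)\le c\,\nu(s(x)).$$

By the right-hand inequality and fullness, $N_x$ descends to a C\*-seminorm $\|\cdot\|^+$ on $\mathcal A_x$, and these seminorms are locally bounded. By the left-hand inequality, $\|\cdot\|^+$ is a norm dominating $\|\cdot\|$. If $\|\cdot\|$ is the largest C\*-norm, the two are therefore equal.

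By construction, $x\mapsto N_x(s)$ is usc and has the same supremum as $x\mapsto\|s(x)\|$. So (U) holds for $\|\cdot\|^+$, and (D) holds by fullness. Now apply part (1). ∎

## 4. The DFR-algebra

Let $E\to X$ be a real vector bundle of rank $n\ge1$ with a continuous bivector field $\sigma$, whose rank may vary. Let $\mathcal S(E,\sigma)$ have fibres $(\mathcal S(E_x),\star_{\sigma(x)})$. As in [FP, §5], topologize it by the charts $O\times\mathcal S$ induced by trivializations of $E$. These charts are compatible because $GL_n(\mathbb R)$ acts continuously on $\mathcal S$.

The same prescription is used in [FP] for $\mathcal B(E,\sigma)$, where it needs a restriction. Since $\sup_v|e^{i\xi\cdot v}-e^{i\xi'\cdot v}|=2$ for $\xi\ne\xi'$, the charts $O\times\mathcal B$ are compatible exactly when the transition functions are locally constant. We therefore define $\mathcal B(E,\sigma)$ only relative to such an atlas. This includes the trivial bundle of the original Doplicher–Fredenhagen–Roberts model.

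**Corollary.** *Each fibre of $\mathcal S(E,\sigma)$ has a unique C\*-norm. The fibrewise completion has a unique usc C\*-bundle topology satisfying (P), and the resulting bundle is continuous. The same holds for $\mathcal B(E,\sigma)$ whenever it is defined.*

*Proof.* We first check that $(J,f,g)\mapsto f\star_Jg$ is jointly continuous. For $\mathcal S$, integrate by parts in (2). Each $x^\beta\partial^\alpha(f\star g)(x)$ becomes a finite sum of terms
$$Q(J)\int\partial^\kappa f(x+J\eta)\,(D\hat g)(\eta)\,e^{i\eta\cdot x}\,d\eta,$$
where $Q$ is a polynomial and $D$ is a differential operator with polynomial coefficients.

For $\mathcal B$, regularize (1) as usual with $(1-\Delta_\eta)^n$ and $(1-\Delta_v)^n$. Each $\partial^\alpha(f\star g)(x)$ becomes a finite sum of terms
$$Q(J)\iint\partial^\kappa f(x+J\eta)\,\partial^\lambda g(x+v)\,w(\eta,v)\,d\eta\,dv,$$
where $w$ is a fixed integrable function. The derivatives of $f$ are bounded and uniformly continuous. In both cases, dominated convergence therefore gives continuity in $(J,f,g)$, uniformly in $x$.

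Let $\Sigma$ consist of finite sums of standard chart seminorms, each multiplied by a nonnegative continuous function compactly supported in its chart. We obtain a full bundle of locally convex $*$-algebras. By Theorem A, each fibre has a unique C\*-norm, which is thus independent of the chart. These norms are locally bounded by (5). Theorem B gives (P), uniqueness of the topology, and (U).

Finally, for $s\in\Gamma$ we have, in a chart,
$$\|s(x)\|=\sup\big\{|\langle s(x)\star_{J(x)}u,v\rangle|:\ u,v\in\mathcal S,\ \|u\|_2=\|v\|_2=1\big\}.$$
This is a supremum of continuous functions of $x$, so it is lower semicontinuous. By (U) it is continuous, and Theorem B(1) shows that the bundle is continuous. ∎
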